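\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Bounded powers and cotorsion pairs]{Bounded powers and the cogeneration of cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Dedekind domain with countably many prime ideals. Eklof, Shelah
and Trlifaj showed that, consistently with ZFC + GCH, a cotorsion pair
generated by a set with a non-cotorsion member is never cogenerated by a set.
We derive this from the same uniformization principle, UP$^{+}$, by a short
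elementary argument. It uses the module of eventually zero functions from a
large regular cardinal to the non-cotorsion module. No case distinction,
structure theory of cotorsion modules, or transfinite construction of modules
is needed.
\end{abstract}

\maketitle

\section{Introduction}

Given a ring $R$ and a class $\mathcal{S}$ of right $R$-modules, put
\[
{}^{\perp}\mathcal{S}=\{X:\Ext_{R}^{1}(X,M)=0\text{ for every }M\in\mathcal{S}\}
\]
and
\[
\mathcal{S}^{\perp}=\{X:\Ext_{R}^{1}(M,X)=0\text{ for every }M\in\mathcal{S}\}.
\]
Braces are omitted when $\mathcal{S}$ has just one member. Two classes with
$\mathcal{F}={}^{\perp}\mathcal{C}$ and $\mathcal{C}=\mathcal{F}^{\perp}$ form
a \textit{cotorsion pair} $\mathfrak{C}=(\mathcal{F},\mathcal{C})$. Following
\cite{EST}, we say that $\mathcal{S}$ \textit{generates} $\mathfrak{C}$ if
$\mathcal{F}={}^{\perp}\mathcal{S}$, and \textit{cogenerates} $\mathfrak{C}$ if
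$\mathcal{C}=\mathcal{S}^{\perp}$. (The two words are interchanged in much of
the later literature, including \cite{SS} and \cite{ST}.) A generating set can
always be replaced by its direct product, and a cogenerating set by its direct
sum.

Over a Dedekind domain with quotient field $Q$, a module $M$ is
\textit{cotorsion} if $\Ext_{R}^{1}(Q,M)=0$. This is the same as requiring
$\Ext_{R}^{1}(X,M)=0$ for all torsion-free $X$, because such an $X$ embeds in a
direct sum of copies of $Q$, and $\Ext_{R}^{2}$ vanishes.

\smallskip

Cotorsion pairs go back to Salce \cite{Sal}. Those cogenerated by a set are
complete \cite{ET1}, a fact on which Enochs based his proof of the Flat Cover
Conjecture \cite{BBE}. For Dedekind domains, Eklof and Trlifaj \cite{ET2} gave
two sufficient conditions, which we recall only as background.

\begin{theorem}
\label{positive}A cotorsion pair over a Dedekind domain is cogenerated by a set
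if it is generated by a class of cotorsion modules. Under V = L, the same is
true if it is generated by an arbitrary set.
\end{theorem}

Eklof, Shelah and Trlifaj \cite[Theorem 1.3]{EST} showed that the second
statement can fail as badly as the first allows. The purpose of this note is
to give a simpler proof of their theorem:

\begin{theorem}
\label{main}The following statement is consistent with ZFC + GCH. Over every
Dedekind domain with countable spectrum, a cotorsion pair generated by a set
with a non-cotorsion member is \emph{not} cogenerated by a set.
\end{theorem}

As in \cite{EST}, we start from the uniformization principle UP$^{+}$, whose
consistency with ZFC + GCH is due to Eklof and Shelah \cite{ES}; it is stated
in Section \ref{proof}. Beyond textbook facts, that is the only result used in
the proof. What we shall establish is the following.

\begin{theorem}
\label{sharp}Assume UP$^{+}$. Let $R$ be a Dedekind domain with countable
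spectrum, and let $(\mathcal{F},\mathcal{C})$ be a cotorsion pair cogenerated
by a set. If ${}^{\perp}K\subseteq\mathcal{F}$ for some module $K$, then all
members of $\mathcal{C}$ are cotorsion; that is, $Q\in\mathcal{F}$.
\end{theorem}

This form also gives the strengthening of Theorem \ref{main} found by
\v{S}aroch and Trlifaj \cite[Theorem 2.8(2)]{ST}:

\begin{corollary}
\label{cofact}Assume UP$^{+}$. Over a Dedekind domain $R$ with countable
spectrum, let $(\mathcal{F},\mathcal{C})$ be a cotorsion pair cogenerated by a
set, with $Q\notin\mathcal{F}$. Then no epimorphism $\pi$ satisfies
$\mathcal{F}=\{X:\Hom_{R}(X,\pi)\text{ is surjective}\}$.
\end{corollary}

\noindent\textsc{Proof}. The kernel $K$ of such a $\pi$ would satisfy
${}^{\perp}K\subseteq\mathcal{F}$, contrary to Theorem \ref{sharp}. \qed

\medskip

For pairs generated by a countable torsion-free abelian group, Theorem
\ref{main} was first obtained in \cite{ES2}. The general proof in \cite{EST}
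supposes that $\mathcal{C}=B^{\perp}$, and finds $H\in\mathcal{F}$ and
$A\in\mathcal{C}$ with $\Ext_{R}^{1}(H,A)\neq0$. There $A$ is a transfinite
extension built by the method of \cite{ET1}, and the difficulty is to keep its
quotients by the terms of the chain from being cotorsion. This leads to two
cases, one of which requires splitters, cotorsion envelopes and the structure
theory of cotorsion modules. The later proof in \cite{ST} treats that case
differently, but retains both cases, the transfinite extension, and the
classification of torsion-free cotorsion modules.

We keep the module $H$ and the use of a club from \cite{EST}, and we change
$A$. Our $A$ consists of the eventually zero functions from a regular cardinal
$\mu$ to a given $M\in\mathcal{C}$. It belongs to $B^{\perp}$ as soon as $\mu$
is large, so nothing about $B$ matters except its cardinality. An unsolvable
system of equations in $M$ is then available at every coordinate of $A$, and
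does not have to be manufactured from $B$.

Such modules are not new: $A$ is an $\mathfrak{F}$-power in the sense of
\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Definition 2.1]{SS}. Evaluation
at a diagonal coordinate appears in \cite[Lemma 2.3]{SS}, for classes closed
under all filter products, and a related argument with direct sums goes back to
Eklof and Fuchs \cite{EF}. The class $B^{\perp}$ need not have either closure
property. Our observation is that the one power needed to test $H$ lies in
$B^{\perp}$ nevertheless.

\smallskip

Section \ref{zfc} defines $A$ and $H$ and proves two lemmas about them in ZFC.
Uniformization enters only in Section \ref{proof}.

\section{Two lemmas in ZFC}
\label{zfc}

We use the usual criterion for the vanishing of Ext: if $L$ is a submodule of a
free module $F$, then $\Ext_{R}^{1}(F/L,M)=0$ exactly when every homomorphism
$L\to M$ extends to $F$. Throughout, $\mu$ is a regular uncountable cardinal.

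\begin{definition}
\label{bounded}For a module $M$ and an ordinal $\nu<\mu$, let $A_{\nu}(M)$ be
the module of all functions $a:\mu\to M$ such that $a(i)=0$ for all $i\geq\nu$.
The \textit{bounded power} of $M$ over $\mu$ is
\[
A(M)=\bigcup_{\nu<\mu}A_{\nu}(M).
\]
\end{definition}

\begin{lemma}
\label{power}If $\mu>|R|+|B|$ and $M\in B^{\perp}$, then $A(M)\in B^{\perp}$.
\end{lemma}

\noindent\textsc{Proof}. Write $B=P/N$ with $P$ free and $|P|<\mu$. Since $\mu$
is regular, a homomorphism $N\to A(M)$ takes all its values in some
$A_{\nu}(M)$. This module is a direct product of copies of $M$, so it belongs
to $B^{\perp}$. Hence the homomorphism extends to $P$. \qed

\medskip

Now let $R$ be a Dedekind domain with countable spectrum. Choose non-zero
elements $r_{i}$ ($i\in\omega$) so that each non-zero prime ideal contains one
of them, and put $\rho_{n}=r_{0}\cdots r_{n}$. Every non-zero ideal is a finite
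product of non-zero primes, so it contains $d_{n}=\prod_{i<n}\rho_{i}$ for
large $n$. Thus $Q$ is the union of the ascending chain of the modules
$d_{n}^{-1}R\cong R$. It is therefore presented by generators $y_{n}$
(corresponding to $d_{n}^{-1}$) and relations $y_{n}-y_{n+1}\rho_{n}=0$. By the
criterion above, $\Ext_{R}^{1}(Q,M)=0$ provided that the system
\begin{equation}
v_{n}-v_{n+1}\rho_{n}=a_{n}\qquad(n\in\omega) \label{system}
\end{equation}
is solvable in $M$ for every choice of elements $a_{n}\in M$.

\begin{definition}
\label{H}Let $S\subseteq\mu$ be a set of limit ordinals of cofinality $\omega$.
A \textit{ladder system} $\bar{\zeta}$ on $S$ assigns to each $\delta\in S$ a
strictly increasing function $\zeta_{\delta}:\omega\to\delta$ with cofinal
range. Given $\bar{\zeta}$, put $H=F/L$, where $F$ is free on the symbols
$x_{j}$ ($j<\mu$) and $y_{\delta,n}$ ($\delta\in S$, $n\in\omega$), and $L$ is
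generated by the elements
\begin{equation}
w_{\delta,n}=y_{\delta,n}-y_{\delta,n+1}\rho_{n}+x_{\zeta_{\delta}(n)}
\qquad(\delta\in S,\ n\in\omega). \label{relations}
\end{equation}
\end{definition}

The $w_{\delta,n}$ form a basis of $L$. Indeed, in a non-trivial linear
combination of them, fix a $\delta$ which occurs, and take the least $n$ for
which $w_{\delta,n}$ has a non-zero coefficient. Then $y_{\delta,n}$ has that
same coefficient, so the combination is not zero.

\begin{lemma}
\label{diagonal}Suppose that $S$ is stationary in $\mu$. If
$\Ext_{R}^{1}(H,A(M))=0$, then $\Ext_{R}^{1}(Q,M)=0$.
\end{lemma}

\noindent\textsc{Proof}. Given $a_{n}\in M$ ($n\in\omega$), we solve
(\ref{system}). Define $\psi:L\to A(M)$ by letting $\psi(w_{\delta,n})$ be the
function with value $a_{n}$ at $\delta$ and value $0$ elsewhere. By hypothesis,
$\psi$ has an extension $\varphi:F\to A(M)$.

For each $j<\mu$, choose $g(j)<\mu$ with $\varphi(x_{j})\in A_{g(j)}(M)$. The
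ordinals closed under $g$ form a club in $\mu$, so some $\delta\in S$ satisfies
$g(j)<\delta$ for all $j<\delta$. As $\zeta_{\delta}(n)<\delta$, each function
$\varphi(x_{\zeta_{\delta}(n)})$ vanishes at $\delta$. Applying $\varphi$ to
(\ref{relations}) and evaluating at $\delta$, we get
\[
a_{n}=\varphi(y_{\delta,n})(\delta)-\varphi(y_{\delta,n+1})(\delta)\,\rho_{n}
\qquad(n\in\omega).
\]
So the elements $v_{n}=\varphi(y_{\delta,n})(\delta)$ of $M$ solve
(\ref{system}). \qed

\section{Proof of Theorems \ref{main} and \ref{sharp}}
\label{proof}

A ladder system $\bar{\zeta}$ on $S\subseteq\mu$ has the
$\lambda$\textit{-uniformization property} if, for every family of colorings
$c_{\delta}:\omega\to\lambda$ ($\delta\in S$), there are a function
$f:\mu\to\lambda$ and numbers $n_{\delta}\in\omega$ such that
\begin{equation}
f(\zeta_{\delta}(n))=c_{\delta}(n)\qquad\text{for all }\delta\in S\text{ and }
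n\geq n_{\delta}. \label{uniform}
\end{equation}
By \cite{ES}, if ZFC is consistent, then so is ZFC + GCH together with the
following principle (see also \cite[\S3]{EST}).

\begin{quote}
\textbf{(UP}$^{+}$\textbf{)} Whenever $\tau$ is a singular cardinal of
cofinality $\omega$, some stationary set $S\subseteq\tau^{+}$ of limit ordinals
of cofinality $\omega$ carries a ladder system which has the
$\lambda$-uniformization property for all $\lambda<\tau$.
\end{quote}

\smallskip

\noindent\textsc{Proof of Theorem \ref{sharp}}. Write $\mathcal{C}=B^{\perp}$.
Choose a singular cardinal $\tau>|R|+|B|+|K|$ of cofinality $\omega$, and put
$\mu=\tau^{+}$. Take $S$ and $\bar{\zeta}$ from UP$^{+}$, and let $H=F/L$ be as
in Definition \ref{H}.

First we check that $H\in{}^{\perp}K$. This is the standard use of
uniformization (cf.\ \cite{ES}, \cite[Chap.\ XIII]{EM}). Let $\psi:L\to K$ be a
homomorphism, and put $c_{\delta}(n)=\psi(w_{\delta,n})$. Since $|K|<\tau$,
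there are $f:\mu\to K$ and numbers $n_{\delta}$ satisfying (\ref{uniform}).
Define $\varphi:F\to K$ by $\varphi(x_{j})=f(j)$, by $\varphi(y_{\delta,n})=0$
for $n\geq n_{\delta}$, and, by downward recursion on $n<n_{\delta}$,
\[
\varphi(y_{\delta,n})=\varphi(y_{\delta,n+1})\rho_{n}-f(\zeta_{\delta}(n))
+c_{\delta}(n).
\]
By (\ref{uniform}), this equation holds for $n\geq n_{\delta}$ as well. It says
that $\varphi(w_{\delta,n})=c_{\delta}(n)$, so $\varphi$ extends $\psi$. Hence
$H\in{}^{\perp}K\subseteq\mathcal{F}$.

Now let $M\in\mathcal{C}$. Lemma \ref{power} gives $A(M)\in\mathcal{C}$, so
$\Ext_{R}^{1}(H,A(M))=0$. By Lemma \ref{diagonal}, $\Ext_{R}^{1}(Q,M)=0$. \qed

\medskip

\noindent\textsc{Proof of Theorem \ref{main}}. Work in ZFC + GCH + UP$^{+}$.
Let $(\mathcal{F},\mathcal{C})$ be generated by a set $\mathcal{S}$, and let
$K$ be the product of the members of $\mathcal{S}$. Then
$\mathcal{F}={}^{\perp}K$ and $\mathcal{S}\subseteq\mathcal{C}$. If the pair is
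also cogenerated by a set, Theorem \ref{sharp} shows that every member of
$\mathcal{S}$ is cotorsion. \qed

\begin{remark}
GCH was not used in the proof of Theorem \ref{sharp}, and the hypotheses on $R$
served only to present $Q$. So let $R$ be any ring and $(\rho_{n})_{n\in\omega}$
any sequence in $R$, and \emph{define} $Q$ by generators $y_{n}$ and relations
$y_{n}=y_{n+1}\rho_{n}$. The same proof shows, under UP$^{+}$, that
$Q\in\mathcal{F}$ whenever $(\mathcal{F},\mathcal{C})$ is cogenerated by a set
and ${}^{\perp}K\subseteq\mathcal{F}$ for some module $K$.
\end{remark}

\end{document}
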